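# Ginzburg-Landau Theory for Superfluid ³He with Arbitrary Nonmagnetic Scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aerogel strands scatter ³He quasiparticles in many partial waves, but the fourth-order Ginzburg-Landau coefficients used for the impure superfluid assume $s$-wave scattering. We remove this assumption. For any isotropic ensemble of nonmagnetic scattering centers, whatever their shape and strength, we obtain the weak-coupling coefficients in closed form. They depend on the transport mean free path and on three numbers, whose exact range we find for spherical centers. We prove that no scattering of this kind can displace the B phase near $T_{\rm c}$, or lower the coefficient that favors it over the A phase. We also show that the squared gap of every phase is suppressed by a factor between $0.841$ and $4.21$ times $(T_{\rm c}/T_{\rm c0})^2$. Both constants are optimal.

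## 1 Introduction

Liquid ³He in aerogel is a good test of how disorder acts on unconventional pairing, because the order parameter of the pure liquid is known. Aerogel lowers both the transition temperature and the amplitude of the superfluid state (Porto and Parpia 1995, Sprague et al. 1995). The usual starting point for describing this is the homogeneous scattering model (HSM).

The Ginzburg-Landau (GL) theory of the HSM was derived by Thuneberg (1998) and Thuneberg et al. (1998). Its second-order coefficient holds for any angular dependence of the scattering (Larkin 1965). The five fourth-order coefficients $\beta_i$, which select the phase and fix its amplitude, were found for a single $s$-wave phase shift. All partial waves had been treated for spherical objects in the B phase (Thuneberg et al. 1981), but this gives only one combination of the $\beta_i$.

Later work has added magnetic scattering (Sauls and Sharma 2003), inhomogeneity (Hänninen and Thuneberg 2003), anisotropy (Aoyama and Ikeda 2006, Sauls 2013) and strong-coupling corrections (Aoyama and Ikeda 2007, Choi et al. 2007). Free-energy functionals that allow strong scattering are available (Ali et al. 2011, Eschrig and Vorontsov 2026). As far as we know, however, the five $\beta_i$ have not been evaluated for a general scatterer. The $s$-wave values remain in use (Halperin et al. 2008, Scott et al. 2026), although a strand is several Fermi wave lengths thick.

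Here we treat an arbitrary scattering matrix. Section 2 defines the scattering parameters, and Section 3 gives the GL coefficients. One of the new contributions works against the B phase, so that its stability is no longer evident. Section 4 derives inequalities that limit this contribution. We apply them to the phase diagram in Section 5 and to the gap in Section 6. The quasiclassical calculation and the estimates of frequency sums are given in the Appendix.

## 2 Scattering Centers

We use weak-coupling quasiclassical theory with the self-consistent $t$ matrix (Serene and Rainer 1983), and set $\hbar=k_{\rm B}=1$. The momentum direction is ${\bf k}$, and $\langle\ldots\rangle$ is the average over the Fermi sphere. A kernel $v({\bf k},{\bf k}')$ acts on functions of ${\bf k}$ through this average.

A center is described by a Hermitian, spin-independent potential with time-reversal symmetry, $v({\bf k},{\bf k}')=v(-{\bf k}',-{\bf k})$. It may contain any finite number of spherical harmonics. With $N(0)=k_{\rm f}^2/2\pi^2v_{\rm f}$, its normal-state scattering matrix is

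$$
\mathcal S=\frac{1-i\mathcal K}{1+i\mathcal K},\qquad \mathcal K=\pi N(0)v,\qquad 
\frac{d\sigma}{d\Omega}=\frac{|(\mathcal S-1)({\bf k},{\bf k}')|^2}{4k_{\rm f}^2}. \tag{1}
$$

The results depend only on $\mathcal S$, so the unitarity limit is included by continuity.

The centers have a uniform density $n$. They need not be identical or spherical. We require only that their ensemble is invariant under rotations, as it is for randomly oriented rods, and that the averages below are finite. A bar denotes the ensemble average. For the scattering angle $\theta$ we define

$$
\sigma_l=\int d\Omega\,[1-P_l(\cos\theta)]\,\overline{\frac{d\sigma}{d\Omega}},\qquad \Gamma_l=\tfrac12 nv_{\rm f}\sigma_l . \tag{2}
$$

The transport mean free path is $\ell_{\rm tr}=1/n\sigma_1$.

The central object is the operator of momentum transfer,

$$
{\bf D}=\tilde{\bf k}-{\bf k},\qquad \tilde{\bf k}=\mathcal S\,{\bf k}\,\mathcal S^\dagger . \tag{3}
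$$

Its components are Hermitian and of finite rank. They need not commute, so ${\bf D}\times{\bf D}$ need not vanish. We write $\|X\|^2=\overline{{\rm Tr}\,X^\dagger X}$, summed over components. If $\phi({\bf k})$ is a spherical harmonic of degree $l$, the commutator $[\mathcal S,\phi]$ has the kernel $(\mathcal S-1)({\bf k},{\bf k}')[\phi({\bf k}')-\phi({\bf k})]$. Therefore

$$
\|\mathcal S\phi\,\mathcal S^\dagger-\phi\|^2=\frac{2k_{\rm f}^2}{\pi}\,\sigma_l\,\langle|\phi|^2\rangle . \tag{4}
$$

In particular $\|{\bf D}\|^2=2k_{\rm f}^2\sigma_1/\pi$.

Besides $\ell_{\rm tr}$, the GL theory needs three numbers:

$$
p=\frac{\|{\bf D}\cdot{\bf D}\|^2}{\|{\bf D}\|^2},\qquad
q=\frac{\|{\bf D}\times{\bf D}\|^2}{\|{\bf D}\|^2},\qquad
r=\frac{\sigma_2}{\sigma_1}. \tag{5}
$$

In the bulk energy they occur in the combinations

$$
\bar s=\frac{p+q}{4},\qquad \eta=r+\frac p2-q . \tag{6}
$$

## 3 Homogeneous Scattering Model

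The order parameter is the complex matrix $A_{\mu i}$, and $d_\mu=A_{\mu i}k_i$. With $|A|^2=A_{\mu i}A^*_{\mu i}$, the bulk and gradient energies are

$$
\begin{aligned}
f_{\rm bulk}={}&f_{\rm n}+\alpha|A|^2+\beta_1|A_{\mu i}A_{\mu i}|^2+\beta_2|A|^4+\beta_3A^*_{\mu i}A^*_{\nu i}A_{\nu j}A_{\mu j}\\
&+\beta_4A^*_{\mu i}A_{\nu i}A^*_{\nu j}A_{\mu j}+\beta_5A^*_{\mu i}A_{\nu i}A_{\nu j}A^*_{\mu j},\\
f_{\rm k}={}&K\left[(\gamma-1)\partial_iA_{\mu i}\partial_jA^*_{\mu j}+\partial_iA_{\mu j}\partial_iA^*_{\mu j}\right].
\end{aligned}\tag{7}
$$

Let $x=v_{\rm f}/4\pi T_{\rm c}\ell_{\rm tr}$, and let $y$ run over $\frac12,\frac32,\ldots$. We need the sums

$$
Z_j=\sum_y\frac1{(y+x)^j},\qquad G=\sum_y\frac{y}{(y+x)^4},\qquad H=xZ_4,\qquad J=1-xZ_2 . \tag{8}
$$

Note that $G+H=Z_3$. The second-order term is that of Larkin (1965):

$$
\ln\frac{T_{\rm c0}}{T_{\rm c}}=\psi(\tfrac12+x)-\psi(\tfrac12),\qquad \alpha=\frac{N(0)}3\,J\left(\frac T{T_{\rm c}}-1\right). \tag{9}
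$$

Here $\psi$ is the digamma function and $T_{\rm c0}$ is the transition temperature of the pure liquid.

Our main result, derived in Appendix A, is

$$
\boxed{
\begin{gathered}
(\beta_1,\ldots,\beta_5)=a\,(-\tfrac12,1,1,1,-1)+b\,(0,1,0,1,-1),\\[2pt]
a=\mathcal N\,(G+\eta H),\qquad b=\tfrac56\,\mathcal N\,(2\bar s-\eta)H,\qquad \mathcal N=\frac{N(0)}{120\pi^2T_{\rm c}^2}.
\end{gathered}}\tag{10}
$$

Thus the relations $\beta_3=-2\beta_1$ and $\beta_2=\beta_4=-\beta_5$ hold for every ensemble of Section 2. The gradient coefficients are

$$
K=\frac{N(0)v_{\rm f}^2}{240\pi^2T_{\rm c}^2}\,I(r),\qquad \gamma=\frac43+\frac{5I(0)}{3I(r)},\qquad I(r)=\sum_y\frac1{(y+x)^2(y+rx)} . \tag{11}
$$

For $s$-wave scattering we shall find $\bar s=\sin^2\delta_0$ and $\eta=r=1$. Equations (10) and (11) then reduce exactly to the coefficients of Thuneberg (1998). In that case $a=\mathcal NZ_3$ is fixed by $T_{\rm c}$ alone. In general it is not, and it contains the negative term $-q\mathcal NH$.

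## 4 Range of the Scattering Parameters

### General centers

Every ensemble satisfies

$$
0\le q\le\tfrac43p,\qquad \tfrac34q\le r\le3-\tfrac34p . \tag{12}
$$

To prove this, put $C=\tilde{\bf k}\cdot{\bf k}$ and ${\bf W}=\tilde{\bf k}\times{\bf k}$. Both ${\bf k}$ and $\tilde{\bf k}$ are unit vectors with commuting components. Hence ${\bf W}^\dagger\cdot{\bf W}=1-C^\dagger C$ and ${\bf D}\cdot{\bf D}=2-C-C^\dagger$. It follows that

$$
{\bf W}^\dagger\cdot{\bf W}+(1-C)^\dagger(1-C)={\bf D}\cdot{\bf D},\qquad\text{so}\qquad \|{\bf W}\|^2+\|1-C\|^2=\|{\bf D}\|^2. \tag{13}
$$

The operator $\mathcal S^\dagger{\bf W}$ has the kernel $({\bf k}\times{\bf k}')\,(\mathcal S^\dagger-1)({\bf k},{\bf k}')$. Since $\sin^2\theta=\frac23(1-P_2)$, we get

$$
\|{\bf W}\|^2=\frac{2k_{\rm f}^2}{3\pi}\sigma_2=\frac r3\|{\bf D}\|^2 .
$$

The norm of an operator is at least that of its Hermitian or anti-Hermitian part. The anti-Hermitian part of ${\bf W}$ is $-\frac12{\bf D}\times{\bf D}$, which gives $r/3\ge q/4$. The Hermitian part of $1-C$ is $\frac12{\bf D}\cdot{\bf D}$, so (13) gives $r/3+p/4\le1$.

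Finally, the tensor $D_iD_j$ has the squared norm $\|{\bf D}\cdot{\bf D}\|^2$. Its antisymmetric part and its trace part are orthogonal. Their squared norms are $\frac12\|{\bf D}\times{\bf D}\|^2$ and $\frac13\|{\bf D}\cdot{\bf D}\|^2$. Hence $p\ge q/2+p/3$, which completes the proof of (12).

From (12) we have $p+q\le4$ and $\frac p2-\frac q4\le\eta\le3-\frac p4-q$. With $q\le\frac43p$ this yields

$$
0\le\bar s\le1,\qquad \tfrac27\,\bar s\le\eta\le3-\bar s . \tag{14}
$$

### Spherical centers

Let $\mathcal S=e^{2i\delta_l}$ on harmonics of degree $l$, and put $s_l=\sin^2(\delta_{l+1}-\delta_l)$. The operator $\boldsymbol\sigma\cdot{\bf k}$ conserves the total angular momentum $j$ and exchanges the two orbital values $j\pm\frac12$. Therefore

$$
(\boldsymbol\sigma\cdot{\bf D})^2={\bf D}\cdot{\bf D}+i\boldsymbol\sigma\cdot({\bf D}\times{\bf D})
$$

equals $4s_l$ on $j=l+\frac12$. On orbital degree $l$, the projectors onto $j=l\pm\frac12$ are $(l+1+\boldsymbol\sigma\cdot{\bf L})/(2l+1)$ and $(l-\boldsymbol\sigma\cdot{\bf L})/(2l+1)$. On this subspace we thus have

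$$
{\bf D}\cdot{\bf D}=4\,\frac{(l+1)s_l+ls_{l-1}}{2l+1},\qquad i\,{\bf D}\times{\bf D}=4\,\frac{s_l-s_{l-1}}{2l+1}\,{\bf L}.
$$

We take the traces and use the standard partial-wave formula for the viscosity cross section $\sigma_2$. With $\Sigma=\sum_l(l+1)s_l$, the result is

$$
\begin{aligned}
p&=\frac2\Sigma\sum_{l\ge0}\frac{[(l+1)s_l+ls_{l-1}]^2}{2l+1},&
q&=\frac2\Sigma\sum_{l\ge1}\frac{l(l+1)}{2l+1}(s_l-s_{l-1})^2,\\
r&=\frac3{2\Sigma}\sum_{l\ge1}\frac{l(l+1)}{2l+1}\sin^2(\delta_{l+1}-\delta_{l-1}),&
\bar s&=\frac1\Sigma\sum_{l\ge0}(l+1)s_l^2 .
\end{aligned}\tag{15}
$$

For a mixture, numerators and denominators are averaged separately.

Subtracting the first two expressions gives

$$
p-q=\frac4\Sigma\sum_l\left[\frac{(l+1)s_l^2}{(2l+1)(2l+3)}+\frac{2l(l+1)}{2l+1}s_ls_{l-1}\right]\ge0 .
$$

So spherical centers satisfy $q\le p$, and consequently $\eta\ge\bar s/2$. Together with (12), this confines $(p,q,r)$ to the tetrahedron with the vertices

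$$
(0,0,0),\qquad(0,0,3),\qquad(4,0,0),\qquad(2,2,\tfrac32). \tag{16}
$$

This tetrahedron is exactly the closure of the set of possible values. To see this, let $\delta_l=0$ for $l>L$ and take $L\to\infty$ in (15) for three choices of the remaining phase shifts.

- The choice $\delta_l=(L-l)\delta$ gives $(4\sin^2\delta,\,0,\,3\cos^2\delta)$.
- The choice $\delta_l=\delta$ for even $l$ and $\delta_l=0$ for odd $l$ gives $(4\sin^2\delta,\,0,\,0)$.
- The choice $\delta_l=\pi/2$ gives $(2,2,\frac32)$.

These approach all four vertices. Mixing centers produces convex combinations, because $p$, $q$ and $r$ have a common denominator.

Some cases of interest follow directly from (15):

| Scatterer | $p$ | $q$ | $r$ | $\bar s$ | $\eta$ |
|---|---|---|---|---|---|
| $s$ wave, $s=\sin^2\delta_0$ | $8s/3$ | $4s/3$ | $1$ | $s$ | $1$ |
| Large hard sphere | $8/3$ | $0$ | $1$ | $2/3$ | $7/3$ |
| Many independent, uniformly random $\delta_l$ | $5/2$ | $1/2$ | $3/4$ | $3/4$ | $3/2$ |

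For a hard sphere of radius $R\gg1/k_{\rm f}$ we used the semiclassical relation $\delta_{l+1}-\delta_l=\arccos(l/k_{\rm f}R)$. Random phase shifts give $\bar s=\frac34$, rather than the value $\frac12$ suggested by Thuneberg (1998). The reason is that each channel is weighted by its contribution to the transport cross section.

## 5 Stability of the B Phase

Introduce the matrices $M=AA^\dagger$ and $\Pi=AA^T$. By (10) the fourth-order energy is

$$
f_4=(a+b)U+aV,\qquad U=|A|^4+2\sum_{\mu\nu}({\rm Im}\,M_{\mu\nu})^2,\qquad V={\rm tr}\,\Pi\Pi^\dagger-\tfrac12|{\rm tr}\,\Pi|^2 . \tag{17}
$$

Clearly $U\ge|A|^4$. Moreover,

$$
V+\tfrac16|A|^4=\left({\rm tr}\,\Pi\Pi^\dagger-\tfrac13|{\rm tr}\,\Pi|^2\right)+\tfrac16\left(|A|^4-|{\rm tr}\,\Pi|^2\right)\ge0 .
$$

The second bracket vanishes only if $A$ is real up to a phase. The first vanishes only if $\Pi$ is proportional to the unit matrix. Equality therefore characterizes the B phase, where $A$ is a complex multiple of a rotation matrix.

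The values of $f_4/|A|^4$ in the B and A phases are

$$
\beta_{\rm B}=\tfrac56\,\mathcal N(G+2\bar sH),\qquad \beta_{\rm A}=a+b=\beta_{\rm B}+\tfrac16a . \tag{18}
$$

By (14), $a$, $\beta_{\rm B}$ and $a+b$ are all positive. We can write

$$
f_4=\beta_{\rm B}|A|^4+(a+b)\,(U-|A|^4)+a\,(V+\tfrac16|A|^4).
$$

Hence **the B phase is the only absolute minimum of the GL energy below $T_{\rm c}$, for every isotropic ensemble of nonmagnetic centers.** This extends, near $T_{\rm c}$, the result of Balian and Werthamer (1963) for the pure liquid.

The margin is uniform. From (18),

$$
\frac{\beta_{\rm A}}{\beta_{\rm B}}=1+\frac{G+\eta H}{5(G+2\bar sH)} .
$$

Appendix B shows that $0\le H/G\le2$, and that the upper value is approached as $T_{\rm c}\to0$. Inserting the bounds on $\eta$ gives

$$
\frac{186}{175}\le\frac{\beta_{\rm A}}{\beta_{\rm B}}\le\frac{12}5\quad\text{(all centers)},\qquad
\frac{27}{25}\le\frac{\beta_{\rm A}}{\beta_{\rm B}}\le\frac{12}5\quad\text{(spheres)}. \tag{19}
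$$

The pure value is $6/5$. Both bounds for spheres are optimal: they are approached as $T_{\rm c}\to0$ at the vertices $(2,2,\frac32)$ and $(0,0,3)$.

When strong-coupling corrections $\Delta\beta_i$ are added, the A phase can lie below the B phase only if

$$
a<6\Delta\beta_1+2\Delta\beta_3-4(\Delta\beta_4+\Delta\beta_5)
$$

(Thuneberg 1998). It is therefore important whether scattering can reduce $a$ below its pure value $a_0=7\zeta(3)N(0)/120\pi^2T_{\rm c0}^2$. **It cannot.** Since $\eta\ge0$,

$$
\frac a{a_0}\ge\left(\frac{T_{\rm c0}}{T_{\rm c}}\right)^2\frac{G}{7\zeta(3)}\ge1 , \tag{20}
$$

where the last step is proved in Appendix B. If the $\Delta\beta_i$ keep their pure values, the A phase can thus occur at $T_{\rm c}$ only at pressures where it does so in the pure liquid. Changes of the $\Delta\beta_i$ caused by the impurities (Aoyama and Ikeda 2007) are outside our calculation.

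The bound (20) is nearly reached also at strong pair breaking. As $T_{\rm c}\to0$,

$$
\frac a{a_0}\to c\,(1+2\eta),\qquad c=\frac{8e^{2\gamma_{\rm E}}}{21\zeta(3)}=1.005\ldots, \tag{21}
$$

where $\gamma_{\rm E}$ is Euler's constant. The factor 3 known for $s$ waves is thus one point in a range from $1.005$ to $7.04$. Large hard spheres give $5.7$.

## 6 Suppression Factors

Fix the form of the order parameter, for example that of the A, B or polar phase. Let $S_{\Delta^2}$ be its squared amplitude divided by that of the same phase in the pure liquid. Both are taken at the same reduced temperature, close to the respective transitions.

Equations (10) and (17) give

$$
f_4=\mathcal N(G+\lambda H)(U+V),\qquad 
\lambda=\frac{\frac53\bar s\,U+\eta\,(\frac16U+V)}{U+V}. \tag{22}
$$

We claim that $0\le\lambda\le2$. The lower bound follows from $\frac16U+V\ge0$. For the upper bound, replace $\eta$ by $3-\bar s$, which makes the numerator linear in $\bar s$. At $\bar s=1$ it equals $2(U+V)$. At $\bar s=0$ it equals $\frac12U+3V$, which is smaller because $V\le|A|^4\le U$.

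Minimizing over the amplitude, we get

$$
S_{\Delta^2}=\left(\frac{T_{\rm c}}{T_{\rm c0}}\right)^2\frac{7\zeta(3)\,J}{G+\lambda H}. \tag{23}
$$

The B phase has $\lambda=2\bar s$, so with $s$-wave scattering it covers the whole interval from $\lambda=0$ (Born limit) to $\lambda=2$ (unitarity limit). By (9), $T_{\rm c}/T_{\rm c0}$ determines $x$. **These two curves are therefore the exact envelope of $S_{\Delta^2}$ for all phases and all centers.**

Appendix B shows that $2J\le G$ and $G+2H\le10J$. Consequently

$$
\boxed{\ \frac{7\zeta(3)}{10}\left(\frac{T_{\rm c}}{T_{\rm c0}}\right)^2\le S_{\Delta^2}\le\frac{7\zeta(3)}{2}\left(\frac{T_{\rm c}}{T_{\rm c0}}\right)^2 .\ }\tag{24}
$$

Both constants are approached as $T_{\rm c}\to0$, so neither can be improved.

The measured gap is suppressed more strongly than the $s$-wave theory predicts (Thuneberg 1998, Halperin et al. 2008). Thuneberg (1998) reported that the $s$-wave approximation is not responsible, without giving a bound. Equations (23) and (24) establish this for all scatterers and phases. In particular, a sample with $\Delta/\Delta_0<0.917\,T_{\rm c}/T_{\rm c0}$ near the transition cannot be described by any homogeneous, isotropic, nonmagnetic medium in weak coupling.

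## 7 Conclusion

We have obtained the bulk and gradient coefficients of the HSM for arbitrary nonmagnetic centers with isotropic statistics. Higher partial waves can change the A–B energy difference by a large factor. They can neither reverse its sign nor take the gap outside the envelope (23).

For spherical centers the range of the parameters is known exactly. For other shapes it lies between the tetrahedron (16) and the slightly larger one (12), and we have not determined it. We have not treated magnetic scattering or temperatures outside the GL region.

## Appendix

### A. Quasiclassical calculation

For a Matsubara frequency $\epsilon=2\pi Ty>0$, write the $4\times4$ quasiclassical Green's function as $-i\pi Q({\bf k})$, with $Q^2=1$. We remove the factor $i\sigma_y$ from the gap by a constant change of basis. For a uniform state, the Eilenberger and $t$-matrix equations are then

$$
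[\epsilon\tau_3+\mathcal D+i\rho,\,Q]=0,\qquad 
\rho({\bf k})=\Lambda\,\overline{[(1+i\mathcal KQ)^{-1}\mathcal K]({\bf k},{\bf k})},\qquad
\mathcal D=\begin{pmatrix}0&{\bf d}\cdot\boldsymbol\sigma\\ {\bf d}^*\cdot\boldsymbol\sigma&0\end{pmatrix}. \tag{25}
$$

Here $\Lambda=n/\pi N(0)$, and $\mathcal K$ is proportional to the unit matrix in spin and Nambu space. The Fermi-liquid self-energy does not contribute to the order needed, because the second-order diagonal part of the Green's function is odd in $\epsilon$.

Equation (25) states that

$$
\Phi(Q)=-\langle{\rm tr}\,(\epsilon\tau_3+\mathcal D)Q\rangle-\Lambda\,\overline{{\rm Tr}\ln(1+i\mathcal KQ)}
$$

is stationary under variations $\delta Q=[w({\bf k}),Q]$. Indeed, $\delta\Phi=-\langle{\rm tr}\,(\epsilon\tau_3+\mathcal D+i\rho)\,\delta Q\rangle$. The free energy is the stationary value

$$
f_{\rm bulk}-f_{\rm n}={\rm const}\times|A|^2+\pi N(0)T\sum_{\epsilon>0}{\rm Re}\,[\Phi(Q)-\Phi(\tau_3)], \tag{26}
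$$

whose derivative with respect to $A$ is the gap equation. The real part accounts for negative frequencies, and the constant is eliminated in favor of $T_{\rm c0}$. Functionals of this type are standard (Eilenberger 1968, Thuneberg et al. 1981, Eschrig and Vorontsov 2026).

**Second order.** Put $Q=\tau_3\sqrt{1-Y^2}+Y$, with $Y$ off-diagonal in Nambu space. Conjugation by $\tau_3$ shows that $\Phi$ is even in $Y$, apart from the source term. Thus

$$
\Phi-\Phi(\tau_3)=-\langle{\rm tr}\,\mathcal DY\rangle+\Phi_2(Y)+\Phi_4(Y)+\ldots
$$

If $Y_1$ solves the linearized equation, the stationary value is

$$
-\tfrac12\langle{\rm tr}\,\mathcal DY_1\rangle+\Phi_4(Y_1)+O(A^6).
$$

The third-order correction to $Y$ drops out by stationarity.

Let $t=\mathcal K/(1+i\mathcal K)=\frac i2(\mathcal S-1)$. It satisfies the optical theorem $i(t-t^\dagger)=2tt^\dagger$. The linear change of the upper off-diagonal block of $(1+i\mathcal KQ)^{-1}\mathcal K$ is $-itYt^\dagger$, and the lower block has $t$ and $t^\dagger$ interchanged. Linearizing (25) therefore gives

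$$
(\epsilon+\mathcal C)Y_1=\mathcal D,\qquad 
(\mathcal CY)({\bf k})=\Lambda\left\langle\overline{|t({\bf k},{\bf k}')|^2}\,[Y({\bf k})-Y({\bf k}')]\right\rangle_{{\bf k}'} . \tag{27}
$$

By isotropy the averaged kernel is symmetric, so both blocks obey the same equation. The eigenvalue of $\mathcal C$ on harmonics of degree $l$ is $\Gamma_l$. Hence $Y_1=\mathcal D/(\epsilon+\Gamma_1)$, which is Hermitian. Since $\Gamma_1=2\pi T_{\rm c}x$, this gives (9).

**Gradient terms.** For $A\propto e^{i\boldsymbol\kappa\cdot{\bf R}}$, the transport term adds $\frac i2v_{\rm f}\boldsymbol\kappa\cdot{\bf k}$ to $\epsilon+\mathcal C$ in the equation for the upper block. Expanding the inverse operator to second order in $\boldsymbol\kappa$ yields

$$
f_{\rm k}=2\pi N(0)T\sum_{\epsilon>0}\frac{v_{\rm f}^2}{4(\epsilon+\Gamma_1)^2}\sum_{l=0,2}\frac{\langle|[(\boldsymbol\kappa\cdot{\bf k})\,{\bf d}]_l|^2\rangle}{\epsilon+\Gamma_l},
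$$

where $[\ldots]_l$ is the part of degree $l$ and $\Gamma_0=0$. The numerators are $\frac19|A\boldsymbol\kappa|^2$ for $l=0$ and $\frac1{15}\kappa^2|A|^2+\frac1{45}|A\boldsymbol\kappa|^2$ for $l=2$. Comparison with (7) gives (11).

**Fourth order.** We need ${\rm Re}\,\Phi_4$ only for Hermitian $Y$. Let a tilde denote conjugation by $\mathcal S$, and put $X_\pm=\frac12(Q\pm\tilde Q)$. Direct multiplication shows that

$$
(1+i\mathcal KQ)(1+i\mathcal KQ)^\dagger=1+\mathcal K^2+i[\mathcal K,Q]=(1+i\mathcal K)(1+X_-)(1-i\mathcal K).
$$

The impurity part of ${\rm Re}[\Phi(Q)-\Phi(\tau_3)]$ is therefore $-\frac12\Lambda\,\overline{{\rm Tr}\ln(1+X_-)}$.

Since $\mathcal S-1$ has finite rank, cyclicity of the trace gives ${\rm Tr}X_-=0$. The operators $X_\pm$ anticommute and satisfy $X_+^2+X_-^2=1$, as in the theory of pairs of projections (Avron et al. 1994). Hence ${\rm Tr}(X_--X_-^3)={\rm Tr}\,X_-X_+^2=0$. To fourth order, the impurity part is thus

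$$
\Lambda\left[\tfrac14\overline{{\rm Tr}X_-^2}+\tfrac18\overline{{\rm Tr}X_-^4}\right],\qquad X_-=\tfrac12(Y-\tilde Y)-\tfrac14\tau_3(Y^2-\tilde Y^2)+O(Y^4).
$$

Products of a diagonal and an off-diagonal matrix are traceless. Including the term proportional to $\epsilon$, we obtain

$$
{\rm Re}\,\Phi_4=\frac\epsilon8\langle{\rm tr}\,Y^4\rangle+\frac\Lambda{64}\,\overline{{\rm Tr}(Y^2-\tilde Y^2)^2}+\frac\Lambda{128}\,\overline{{\rm Tr}(Y-\tilde Y)^4}. \tag{28}
$$

It remains to evaluate the three terms for $Y=\mathcal D$. The spin trace is

$$
\tfrac12{\rm tr}\,\sigma_\mu\sigma_\nu\sigma_\rho\sigma_\lambda=\delta_{\mu\nu}\delta_{\rho\lambda}+\delta_{\mu\lambda}\delta_{\nu\rho}-\delta_{\mu\rho}\delta_{\nu\lambda}.
$$

Contract it with $A_{\mu i}A^*_{\nu j}A_{\rho k}A^*_{\lambda l}$. The orbital tensors $\delta_{ij}\delta_{kl}$ and $\delta_{il}\delta_{jk}$ then each give $U$, while $\delta_{ik}\delta_{jl}$ gives $2V$. Therefore

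$$
\langle{\rm tr}\,\mathcal D^4\rangle=\tfrac8{15}(U+V),\qquad {\rm tr}\,\langle\mathcal D^2\rangle^2=\tfrac49U .
$$

The matrix $\mathcal D^2$ contains only the degrees 0 and 2. Multiplied by $\Lambda$, the right side of (4) is $8\Gamma_l\langle|\phi|^2\rangle$. The second term of (28) is thus

$$
\frac{\Gamma_2}8\left[\tfrac8{15}(U+V)-\tfrac49U\right]=\frac{\Gamma_2}{15}\left(\tfrac16U+V\right).
$$

In the third term, $\tilde{\mathcal D}-\mathcal D$ is obtained from $\mathcal D$ by replacing $k_i$ with $D_i$. Isotropy and cyclicity of the trace imply

$$
\frac{\overline{{\rm Tr}\,D_iD_jD_kD_l}}{\|{\bf D}\|^2}=c_1(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk})+c_2\,\delta_{ik}\delta_{jl}.
$$

The contractions $iijj$ and $ijij$ give $12c_1+3c_2=p$ and $6c_1+9c_2=p-q$. So $c_1=(2p+q)/30$ and $c_2=(p-2q)/15$. With $\Lambda\|{\bf D}\|^2=8\Gamma_1$, the third term equals $\frac12\Gamma_1(c_1U+c_2V)$.

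Adding the three terms and restoring the denominator of $Y_1$, we find

$$
{\rm Re}\,\Phi_4(Y_1)=\frac{\epsilon\,(U+V)+\Gamma_1\left[\left(\frac r6+\frac p2+\frac q4\right)U+\left(r+\frac p2-q\right)V\right]}{15(\epsilon+\Gamma_1)^4}.
$$

The coefficients in the square bracket are $\frac53\bar s+\frac16\eta$ and $\eta$. Summation in (26) gives (10).

### B. Estimates of the sums

Let $\mathcal L(u)=\coth u-1/u$, and define the positive measure

$$
d\mu=\frac{2u^2}{3\sinh u}\,e^{-2xu}\,du,\qquad u>0 .
$$

Using $\sum_ye^{-2yu}=1/(2\sinh u)$ and one integration by parts, we find

$$
G=\int(1+u\mathcal L)\,d\mu,\qquad H=\int(2-u\mathcal L)\,d\mu,\qquad J=\int\frac{3\mathcal L}{2u}\,d\mu . \tag{29}
$$

Lambert's continued fraction $\mathcal L=u/(3+u^2/(5+u^2/(7+\ldots)))$ gives

$$
\frac{5u}{15+u^2}\le\mathcal L\le\frac u3 .
$$

Comparing the integrands in (29), we obtain

$$
J>0,\qquad H\le2G,\qquad 2J\le G,\qquad G+2H\le10J .
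$$

As $x\to\infty$ the measure concentrates at $u=0$. Then $G\simeq1/6x^2$, $H\simeq2G$ and $J\simeq G/2$, so the last three inequalities become equalities. Together with $T_{\rm c0}/T_{\rm c}\simeq4e^{\gamma_{\rm E}}x$, this also gives (21).

It remains to prove (20), that is,

$$
F(x)\equiv\left(\frac{T_{\rm c0}}{T_{\rm c}}\right)^2\frac{G}{7\zeta(3)}\ge1 .
$$

**The range $x\le\frac12$.** Since $x/y\le2x$, we have $G\ge7\zeta(3)(1+2x)^{-4}$. By (9) it is enough to show that

$$
h(z)=\psi(z)-\psi(\tfrac12)-2\ln2z\ge0\qquad\text{for }\tfrac12\le z\le1 .
$$

This function vanishes at both ends. Also,

$$
z\psi'(z)=1+\int_0^\infty e^{-zu}\,\frac d{du}\!\left(\frac u{1-e^{-u}}\right)du
$$

decreases with $z$. Hence $h'=(z\psi'-2)/z$ changes sign only once, from positive to negative, and $h\ge0$.

**The range $x\ge\frac12$.** Write

$$
F=c\,E(x)^2\,(6x^2G),\qquad E(x)=\frac{e^{\psi(x+1/2)}}x ,
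$$

with $c>1$ from (21). Since $E'/E=-J/x<0$, the function $E$ decreases, and its limit is 1.

For $\vartheta=0.99$ or $\vartheta=1$, equation (29) gives

$$
G-\frac\vartheta{6x^2}=\frac23\int_0^\infty\frac{u^2\cosh u-\vartheta\sinh^2u}{\sinh^2u}\,u\,e^{-2xu}\,du .
$$

The Taylor coefficient of $u^{2m}$ in the numerator is $[2m(2m-1)-2^{2m-1}\vartheta]/(2m)!$. It is nonnegative for $m=1$, positive for $m=2$ and negative for $m\ge3$. The integrand therefore changes sign once, from positive to negative, at some $u_0$. It follows that $e^{2xu_0}(G-\vartheta/6x^2)$ increases with $x$. So if $6x^2G\ge\vartheta$ holds at one point, it holds for all larger $x$.

At two points the sum is elementary:

$$
\begin{aligned}
x=\tfrac12:&\qquad 6x^2G=\tfrac32\left[\zeta(3)-\tfrac12\zeta(4)\right]=0.991\ldots>0.99,\\
x=\tfrac32:&\qquad 6x^2G=\tfrac{27}2\left[\zeta(3)-\tfrac32\zeta(4)+\tfrac12\right]=1.060\ldots>1 .
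\end{aligned}
$$

For $x\ge\frac32$ we conclude that $F\ge c>1$. For $\frac12\le x\le\frac32$ we use $E\ge E(\frac32)=\frac23e^{1-\gamma_{\rm E}}>1.017$, which gives $F>0.99\times1.017^2>1$. This completes the proof.

## References

- Ali, S., Zhang, L., Sauls, J.A. (2011): arXiv:1011.2513
- Aoyama, K., Ikeda, R. (2006): Phys. Rev. B **73**, 060504(R)
- Aoyama, K., Ikeda, R. (2007): arXiv:0707.0954
- Avron, J., Seiler, R., Simon, B. (1994): J. Funct. Anal. **120**, 220
- Balian, R., Werthamer, N.R. (1963): Phys. Rev. **131**, 1553
- Choi, H., Davis, J.P., Pollanen, J., Haard, T.M., Halperin, W.P. (2007): Phys. Rev. B **75**, 174503
- Eilenberger, G. (1968): Z. Phys. **214**, 195
- Eschrig, M., Vorontsov, A.B. (2026): arXiv:2608.19573
- Halperin, W.P., Choi, H., Davis, J.P., Pollanen, J. (2008): arXiv:0807.2279
- Hänninen, R., Thuneberg, E.V. (2003): Phys. Rev. B **67**, 214507
- Larkin, A.I. (1965): JETP Lett. **2**, 130
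- Porto, J.V., Parpia, J.M. (1995): Phys. Rev. Lett. **74**, 4667
- Sauls, J.A. (2013): Phys. Rev. B **88**, 214503
- Sauls, J.A., Sharma, P. (2003): Phys. Rev. B **68**, 224502
- Scott, J.W., Park, D., Yuan, X., Halperin, W.P. (2026): arXiv:2604.27098
- Serene, J.W., Rainer, D. (1983): Phys. Rep. **101**, 221
- Sprague, D.T., et al. (1995): Phys. Rev. Lett. **75**, 661
- Thuneberg, E.V. (1998): arXiv:cond-mat/9802044
- Thuneberg, E.V., Kurkijärvi, J., Rainer, D. (1981): J. Phys. C **14**, 5615
- Thuneberg, E.V., Yip, S.K., Fogelström, M., Sauls, J.A. (1998): Phys. Rev. Lett. **80**, 2861
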